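\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fP}{\mathfrak P}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

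\begin{document}
\title{From real to complex Ginibre statistics:\\ weak non-reality and bulk universality for i.i.d.\ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the local eigenvalue correlations of an $N\times N$ matrix with i.i.d.\ entries $N^{-1/2}(a\xi+ib\xi')$, $a^2+b^2=1$, $0\le b\le a$, at every bulk point $z_0$ and for every dependence of $b$ and $z_0$ on $N$. When $z_0$ is real and $Nb^2(1-z_0^2)\to\theta\in(0,\infty)$, all correlation functions converge to limits which depend only on $\theta$. We give these limits as explicit finite-dimensional integrals. This proves, for i.i.d.\ entries, Fyodorov's universality conjecture for the regime of weak non-reality. It also supplies the higher correlation functions, which were unknown even for Gaussian entries. On the real axis the real Ginibre statistics appear if and only if $Nb^2\to0$. The complex Ginibre statistics appear if and only if $N(b^2+(\im z_0)^2)\to\infty$. Up to translations there are no other limits. The proof rests on a multi-point Kac--Rice formula for a complex matrix perturbed by real Gaussian noise.
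\end{abstract}

\section{Introduction}

For a matrix $M$ we write $M^T$, $\bar M$ and $M^*$ for the transpose, the entrywise conjugate and the adjoint. The operator norm is $\|M\|$ and the Hilbert--Schmidt norm is $\|M\|_2$. If $M$ has size $N$, then $\av M=N^{-1}\Tr M$. Scalars are identified with multiples of the identity, $\Delta$ denotes the Vandermonde product, and $h=N^{-1/2}$.

We study $N\times N$ matrices
\begin{equation}\label{model}
X_{ij}=h\,(a\,\xi_{ij}+ib\,\xi'_{ij}),\qquad a^2+b^2=1,\quad 0\le b\le a .
\end{equation}
The pairs $(\xi_{ij},\xi'_{ij})$ are independent copies of a real random vector $(\xi,\xi')$ with mean zero and identity covariance, and $\E|\xi|^p+\E|\xi'|^p\le C_p$ for all $p$. The number $b$ and the law of $(\xi,\xi')$ may depend on $N$, but the constants $C_p$ may not. We do not require $\xi$ and $\xi'$ to be independent. Every centred complex variable with unit variance and finite moments has the form $a\xi+ib\xi'$ after multiplication by a phase.

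Fix $\varrho>0$ and take a point $z_0=x+iy$, possibly depending on $N$, with $|z_0|\le1-\varrho$. The eigenvalues $\lambda_i$ of $X$ near $z_0$ are described by the correlation measures
\begin{equation}\label{corr}
\cR_{k,N}(F)=\E\sum_{i_1,\dots,i_k\ \rm distinct}F\big(\sqrt N(\lambda_{i_1}-z_0),\dots,\sqrt N(\lambda_{i_k}-z_0)\big),\qquad F\in C_c(\C^k).
\end{equation}
Convergence of these measures always means convergence for every such $F$.

Two limits are classical. For the complex Ginibre ensemble (Gaussian entries, $a=b$) the limit has the density \cite{Gin}
\begin{equation}\label{gin}
\rho_k^{\rm GinUE}(\zeta)=\pi^{-k}e^{-\sum_j|\zeta_j|^2}\det\big[e^{\zeta_j\bar\zeta_l}\big]_{j,l=1}^k .
\end{equation}
For the real Ginibre ensemble (Gaussian entries, $b=0$) at $z_0=0$ the limit $\cR_k^{\rm GinOE}$ is Pfaffian \cite{FN,BS}. It has singular parts, because some eigenvalues are exactly real. This paper describes everything that lies between the two.

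\subsection{An overview of previous works on local statistics}

Tao and Vu \cite{TV15} proved universality for entries matching four moments with one of the Ginibre ensembles. At the spectral edge the matching was removed by Cipolloni, Erd\H os and Schr\"oder \cite{CES}. In the bulk it was removed by Maltsev and Osman \cite{MO} for $a=b$. For real matrices it was removed by Dubova and Yang \cite{DY} at a fixed non-real point, and by Osman \cite{Osm} at a fixed real or non-real point.

In the Hermitian theory, the passage from real to complex matrices was solved by Pandey and Mehta \cite{PM}. Its non-Hermitian counterpart was introduced by Fyodorov \cite{Fyo}. Using a Kac--Rice formula for one eigenvalue and its eigenvector, he computed the mean density of \eqref{model} for Gaussian entries. He found a new scaling regime near the real axis when $Nb^2$ is of order one, and named it \emph{weak non-reality}. He conjectured that the density in this regime is universal, and that the higher correlation functions also interpolate non-trivially between the real and complex cases. He posed their determination as an open problem. Related crossovers have since been studied for the density between complex symmetric and general complex matrices \cite{CM}, and for the eigenvectors of coupled Ginibre matrices \cite{DF}. We know of no earlier result on weak non-reality for $k\ge2$, or for non-Gaussian entries.

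\subsection{Overview of the paper}

We start from the $k$-fold iteration of the one-point formula of \cite{Fyo}. Equivalently, this is the change of variables given by the partial Schur decomposition \cite{EKS,MO}. If $X$ has a density on $\C^{N\times N}$, its unscaled $k$-point correlation function equals
\begin{equation}\label{KR}
\prod_{j=1}^k\frac{\pi^{N-j}}{(N-j)!}\;|\Delta(z)|^2\int dT\int dV\;p_{XV}(VZ)\;
\E\Big[\prod_{j=1}^k\big|\det(X^{(V)}-z_j)\big|^2\,\Big|\,XV=VZ\Big].
\end{equation}
Here $T$ is strictly upper triangular, $Z=\diag(z)+T$, and $dV$ is the Haar probability measure on $N\times k$ complex isometries. The function $p_{XV}$ is the density of $XV$, and $X^{(V)}$ is the map induced by $X$ on $\C^N/\operatorname{ran}V$.

Section 2 states the results. Section 3 analyses \eqref{KR} for a matrix with a small real Gaussian component, and Section 4 removes that component. The appendices contain the auxiliary estimates. Apart from classical matrix integrals and standard probabilistic inequalities, the proof uses two quoted results, both stated in Appendix A: a local law from \cite{AEK} and a least singular value bound from \cite{TV08}.

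\section{Discussion of the main results}

\subsection{The correlation functions of weak non-reality}

Fix $k\ge1$, put $n=2k$, and let $\zeta\in\C^k$ and $\theta>0$. We integrate over three matrices:
\begin{itemize}
\item a complex symmetric $k\times k$ matrix $\Sigma$ with $\|\Sigma\|<1$, with $d\Sigma=\prod_{j\le l}d^2\Sigma_{jl}$;
\item a strictly upper triangular complex $k\times k$ matrix $T$, with $dT=\prod_{j<l}d^2T_{jl}$;
\item an antisymmetric unitary $n\times n$ matrix $\Pi$, with the probability measure $d\Pi$ which is invariant under $\Pi\mapsto U\Pi U^T$, $U\in U(n)$.
\end{itemize}
Put $Z=\diag(\zeta)+T$. In $k\times k$ blocks, define
\begin{gather*}
\hat\zeta=\diag(\zeta,\bar\zeta),\quad
J_0=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\quad
\Pi_0=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
\Omega=\frac1{\sqrt2}\begin{pmatrix}1&1\\i&-i\end{pmatrix},\quad
\Gamma=\begin{pmatrix}1&\bar\Sigma\\ \Sigma&1\end{pmatrix},\\
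J=\Gamma^{1/2}J_0\Gamma^{-1/2},\qquad M=\Gamma^{1/2}\diag(Z,\bar Z)\Gamma^{-1/2},\qquad Q=\|M\|_2^2+\theta\|J\|_2^2 .
\end{gather*}
The matrix $\Omega\Gamma^{1/2}$ has the form $(V_0,\bar V_0)$ with $V_0$ of size $n\times k$. Introduce the $2n\times n$ matrices
\[
E_j=\begin{pmatrix}V_0&\bar V_0(\bar Z-\zeta_j)\\0&2i\sqrt\theta\,\bar V_0\end{pmatrix},\qquad E_{k+j}=\bar E_j\qquad(1\le j\le k),
\]
and the following polynomial, whose last factor is a Pfaffian of size $n^2$:
\[
\mathcal P=(-1)^k\,(\Pf\Pi)^n\,\Pf\big[\bar\Pi_{pq}\,E_p^TE_q\big]_{p,q=1}^n .
\]
At $\Pi=\Pi_0$ it equals $\prod_{j\le k}\det E_j^*E_j>0$. We define
\begin{equation}\label{main}
\boxed{\;\rho_k^\theta(\zeta)=c_k\,|\Delta(\zeta)|^2\int\frac{d\Sigma\,dT\,d\Pi}{\det(1-\Sigma\bar\Sigma)^{2k+1/2}}\;\mathcal P\;
e^{-\frac12Q+\frac12\Tr(\Pi\hat\zeta\Pi^*\hat\zeta+\theta\,\Pi J_0\Pi^*J_0)}\;}
\end{equation}
where $c_k^{-1}=(2\pi)^k\pi^{k^2}\prod_{j=0}^{k-1}(2j)!$.

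To see that the integral converges, put $K=(1-\Sigma\bar\Sigma)^{1/2}$, $S=\bar\Sigma K^{-1}$ and $Z'=K\bar ZK^{-1}$. Replacing $\Gamma^{1/2}$ by the triangular factor $\left(\begin{smallmatrix}1&\bar\Sigma\\0&K\end{smallmatrix}\right)$ of $\Gamma$ shows that the pair $(J,M)$ is unitarily equivalent to
\begin{equation}\label{triang}
\begin{pmatrix}i&-2iS\\0&-i\end{pmatrix},\qquad\begin{pmatrix}Z&SZ'-ZS\\0&Z'\end{pmatrix}.
\end{equation}
With $Q_0=\|\hat\zeta\|_2^2+n\theta$ it follows that
\begin{equation}\label{Qbound}
Q-Q_0\ge\|T\|_2^2+4\theta\|S\|_2^2,\qquad\det(1-\Sigma\bar\Sigma)^{-1}=\det(1+S^*S).
\end{equation}
The trace in \eqref{main} has modulus at most $Q_0$. Hence the integral converges absolutely and is continuous in $(\theta,\zeta)$.

\subsection{Universality and the classification of bulk limits}

\begin{theorem}\label{thm}
Let $X$ be as in \eqref{model} and let $|z_0|\le1-\varrho$. For every $k\ge1$ the following hold as $N\to\infty$.
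\begin{enumerate}
\item[(i)] If $z_0=x$ is real and $Nb^2(1-x^2)\to\theta\in(0,\infty)$, then $\cR_{k,N}\to\rho_k^\theta(\zeta)\,d^{2k}\zeta$.
\item[(ii)] If $z_0$ is real and $Nb^2\to0$, then $\cR_{k,N}\to\cR_k^{\rm GinOE}$.
\item[(iii)] If $N\big(b^2+(\im z_0)^2\big)\to\infty$, then $\cR_{k,N}\to\rho_k^{\rm GinUE}(\zeta)\,d^{2k}\zeta$.
\end{enumerate}
Moreover, $\rho^\theta_k\,d^{2k}\zeta$ tends to $\cR_k^{\rm GinOE}$ as $\theta\to0$ and to $\rho_k^{\rm GinUE}d^{2k}\zeta$ as $\theta\to\infty$.
\end{theorem}

The three cases are exhaustive. If $N(b^2+y^2)$ is bounded along a subsequence, we may assume that $\sqrt Ny$ and $Nb^2(1-x^2)$ converge. The limit is then a translate of the one in (i) or (ii).

\begin{remark}
For $k=1$, put $v=|S|^2$. Then $\mathcal P=4\big(\theta+(\im\zeta)^2/(1+v)\big)$, and \eqref{main} becomes
\begin{equation}\label{one}
\rho_1^\theta(\zeta)=\frac2\pi\int_0^\infty\frac{(\im\zeta)^2+\theta(1+v)}{\sqrt{1+v}}\;e^{-2((\im\zeta)^2+\theta)v}\,dv .
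\end{equation}
This is the Gaussian density found in \cite{Fyo}, whose parameter is $\delta_x^2=2\theta$. Thus the case $k=1$ of (i) is the conjectured universality of that density for $X_1+i\delta X_2/\sqrt{2N}$, where $X_1$ and $X_2$ are independent real i.i.d.\ matrices.
\end{remark}

\begin{corollary}
The correlation measures converge to those of the complex Ginibre ensemble if and only if $N(b^2+(\im z_0)^2)\to\infty$. For real $z_0$, they converge to those of the real Ginibre ensemble if and only if $Nb^2\to0$. The limits in (i) are different for different $\theta$.
\end{corollary}

\begin{proof}
By \eqref{one}, $\rho_1^\theta(0)=\pi^{-1}\int_0^\infty(1+v/2\theta)^{1/2}e^{-v}dv$. This is strictly decreasing in $\theta$ and larger than $1/\pi$. The measure $\cR_1^{\rm GinOE}$ has a singular part. So the one-point function distinguishes all the limits in Theorem \ref{thm}, and the claims follow by passing to subsequences.
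\end{proof}

\begin{remark}
Part (iii) covers every fixed entry law which is not supported on a line. It also covers real matrices at any distance much larger than $N^{-1/2}$ from the real axis. Parts (ii) and (iii) contain the bulk limits for i.i.d.\ matrices obtained in \cite{MO,DY,Osm}; we do not use those theorems.
\end{remark}

\subsection{Discussion of the method and open problems}

The general plan is that of \cite{MO,DY,Osm}: add a small Gaussian component, apply the partial Schur formula, and remove the component by the moment comparison of \cite{TV15}. From these works we also take the replacement of Stiefel integrals by Gaussian ones and the use of Fischer's inequality. Pfaffian dualities for real Gaussian matrices appear in \cite{TZ,Afa,Osm}.

The difficulty specific to our problem is that the imaginary part of $X$ may be too small to provide useful noise. We therefore freeze it and use real noise only. The space spanned by $k$ eigenvectors and their conjugates then carries a complex structure $J$, which becomes a non-compact integration variable. We control it by a convexity inequality of Kempf--Ness type \cite{KN}, which holds for all $b$ and $z_0$ at once. All resolvent estimates follow from the single-resolvent local law.

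We do not decide the further question, raised in \cite{Fyo}, of whether $\rho_k^\theta$ has a Pfaffian representation. We also do not treat the spectral edge, or entries which are not identically distributed.

\section{Proofs for matrices with a small real Gaussian component}

Fix $k$ and small exponents $0<\nu\ll\eps\ll1$. Let $t\asymp N^{-\eps}$, $s=t/N$ and $\Lambda=N^{2\nu}$. We consider
\[
X=A+\sqrt s\,G,\qquad A=A_1+ibA_2,\qquad Y=A-z_0=R+iB,\qquad L=N(b^2+y^2).
\]
Here $G$ has independent standard real Gaussian entries, and $A_1,A_2,R,B$ are real. Thus $R=A_1-x$ and $B=bA_2-y$. We assume $Nb^2\ge\Lambda^{-1}$ and distinguish two cases.
\begin{itemize}
\item[(W)] $y=0$ and $Nb^2\le\Lambda$. We set $Y_*=R$, $B_0=1$, $B_1=A_2$ and $\theta=Nb^2(1-x^2)$.
\item[(S)] $L\ge N^\ell$ for a fixed $\ell>0$, with $\eps\ll\ell$. We set $Y_*=Y$ and $B_0=1$.
\end{itemize}
Exponents $C$ in $t^{-C}$ and $\Lambda^C$ depend only on $k$. We first choose $\eps$ so that $t^{-C}h\le N^{-c}$, and also $t^{-C}L^{-1/2}\le N^{-c}$ in case (S). We then choose $\nu$ so that $t^{1/2}\Lambda^C\le N^{-c}$.

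Put $H=(Y_*^*Y_*+\eta^2)^{-1}$, $\tilde H=(Y_*Y_*^*+\eta^2)^{-1}$ and $\gamma=\av{H^2}$. We call $A$ \emph{regular} if
\begin{equation}\label{reg1}
\|A_1\|+\|A_2\|\le C,\qquad\av{A_2}=O(t),\qquad\av{A_2^TA_2}=1+O(t),
\end{equation}
and if there is $\eta\asymp t$ such that, with $\kappa_0=1$ and $\kappa_1=1-x^2$,
\begin{equation}\label{reg2}
t\av H=1,\quad\gamma\asymp t^{-3},\quad\av{H^2Y_*^*B_\alpha}=O(t^{-1}),\quad
\eta^2\av{B_\alpha HB_{\alpha'}^T\tilde H}=\kappa_\alpha\delta_{\alpha\alpha'}+O(t).
\end{equation}
The indices $\alpha,\alpha'$ take the values $0,1$ in case (W) and the value $0$ in case (S).

\begin{proposition}\label{prop}
Let $A$ be regular and let $\rho_k^A$ be given by \eqref{exact} below. Uniformly in distinct $\zeta_1,\dots,\zeta_k$ with $|\zeta_j|\le\Lambda$,
\begin{align*}
\rho_k^A(\zeta)&=\rho_k^\theta(\zeta)+O(N^{-c})&&\text{in case (W)},\\
\rho_k^A(\zeta)&=\mathfrak m\,\big(\rho_k^{\rm GinUE}(\zeta)+O(N^{-c})\big)+O(N^{-c})&&\text{in case (S)},
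\end{align*}
where the number $\mathfrak m$ does not depend on $\zeta$.
\end{proposition}

\subsection{An exact formula}

Define
\[
\cA=R\otimes1+B\otimes J-h\,1\otimes M ,
\]
where the second factor acts on $N\times n$ matrices by right multiplication. The matrices $\Omega J\Omega^*$ and $\Omega M\Omega^*$ are real. So $\cA$ is unitarily equivalent to the real operator
\[
W\mapsto RW+BW\Omega J\Omega^*-hW\Omega M\Omega^*,
\]
which we also denote by $\cA$. Let $W\in\mathbb R^{N\times n}$ be centred Gaussian with covariance $s(\cA^*\cA+\eta^2)^{-1}$. Let $g$ be the density of $W^TW$ with respect to the Lebesgue measure of the entries on and above the diagonal.

For a real $N\times n$ isometry $O$ put $V=OV_0$ and, for $j\le k$,
\[
Y_j=Y-h\zeta_j,\qquad D_j=\big(V,\ h\bar V(\bar Z-\zeta_j)+2iB\bar V\big),\qquad Y_{k+j}=\bar Y_j,\qquad D_{k+j}=\bar D_j .
\]
Let $\cY=\bigoplus_{p\le n}Y_p$; this is the value of $\cA$ at $\Sigma=T=0$. For a complex antisymmetric $n\times n$ matrix $P$ define
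\[
\cM(P)=\begin{pmatrix}1\otimes P&\cY\\-\cY^T&1\otimes P^*\end{pmatrix},\qquad
\cB=\begin{pmatrix}\bigoplus_pD_p&0\\0&\bigoplus_pO\end{pmatrix},\qquad
\fP(P,O)=\Pf\begin{pmatrix}\cM(P)&\cB\\-\cB^T&0\end{pmatrix}.
\]
The signs of $\Pf\cM$ and $\fP$ are chosen so that both are non-negative at $P=0$. We write $\E_P$ for the expectation over $P$ with independent complex Gaussian entries $P_{pq}$, $p<q$, of variance $s$.

\begin{lemma}\label{lem:exact}
Let $A$ be random and independent of $G$, and suppose that $A_2$ has a density given $A_1$. For almost every $A$, the measure \eqref{corr} conditioned on $A$ has the density
\begin{equation}\label{exact}
\rho_k^A(\zeta)=K_Nh^{2k^2}|\Delta(\zeta)|^2\int\frac{d\Sigma\,dT}{\det(1-\Sigma\bar\Sigma)^{2k+1/2}}\,
\frac{e^{k\eta^2/s}\,g(1)}{\det(\cA^*\cA+\eta^2)^{1/2}}\,\E\big[\E_P\fP(P,W)\,\big|\,W^TW=1\big],
\end{equation}
where $K_N=2^{k^2}\pi^{-k}(1+O(N^{-1}))$. This holds for any $\eta>0$.
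\end{lemma}

\begin{proof}
Fix $A_1$ and give $A_2$ an arbitrary density. Then \eqref{KR} applies, and its integrand can be computed by conditioning on $A_2$. Since the density of $A_2$ is arbitrary, the conditional formula holds for almost every $A_2$. The substitutions $z=z_0+h\zeta$ and $T\to hT$ produce the factor $h^{2k^2}$.

\emph{The frame.} Put $\Sigma=V^TV$. The Gram matrix of $(V,\bar V)$ is $\Gamma$, so $V=OV_0$ for a real isometry $O$. By orthogonal invariance, $O$ is Haar distributed and independent of $\Sigma$. The matrix $V$ has the law of a complex Gaussian matrix conditioned on $V^*V=1$. The Wishart law for its real and imaginary parts therefore gives $\Sigma$ the density
\[
c'\det(1-\Sigma\bar\Sigma)^{(N-2k-1)/2},\qquad c'=2^{-k}(N/\pi)^{k(k+1)/2}(1+O(N^{-1})).
\]
The equation $(X-z_0)V=hVZ$, together with its conjugate, is equivalent to $\sqrt s\,GO=-\cA O$. The Gram determinant of the real and imaginary parts of $V$ is $4^{-k}\det(1-\Sigma\bar\Sigma)$. Hence the density $p_{XV}$ in \eqref{KR} equals
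\[
(2\pi s)^{-Nk}\,2^{Nk}\det(1-\Sigma\bar\Sigma)^{-N/2}\,e^{-\|\cA O\|_2^2/2s}.
\]

\emph{The determinants.} Complete $O$ to an orthogonal matrix $(O,O_\perp)$. We have $X-z_0=\overline{X-z_0}+2iB$. So on the conditioning event $(X-z_j)\bar V$ is the second block of $D_j$. Computing $\det(X^{(V)}-z_j)$ in the basis $(V,\bar V,O_\perp)$ gives
\[
|\det(X^{(V)}-z_j)|^2=\frac{|\det(D_j,(X-z_j)O_\perp)|^2}{\det(1-\Sigma\bar\Sigma)}
=\frac1{\det(1-\Sigma\bar\Sigma)}\Big|\det\begin{pmatrix}Y_j+\sqrt sG&D_j\\O^T&0\end{pmatrix}\Big|^2 .
\]
The last determinant depends on $G$ only through $GO_\perp$, which is independent of $GO$. So the conditioning may be dropped.

Write the $n$ bordered determinants as Berezin integrals, with Grassmann vectors $\bar\psi_p,\psi_p$ for their first $N$ rows and columns. Then
\begin{align*}
\E\,e^{\sqrt s\sum_p\bar\psi_p^TG\psi_p}&=\exp\Big(-s\sum_{p<q}(\bar\psi_p^T\bar\psi_q)(\psi_p^T\psi_q)\Big)\\
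&=\E_P\exp\sum_{p<q}\big(P_{pq}\bar\psi_p^T\bar\psi_q-\bar P_{pq}\psi_p^T\psi_q\big).
\end{align*}
The remaining Berezin integral is Gaussian and equals $\fP(P,O)$.

\emph{The integral over $O$.} Polar coordinates in $\mathbb R^{N\times n}$ give, for any continuous $\varphi$,
\[
\int e^{-\|\cA O\|_2^2/2s}\varphi(O)\,dO=\frac{\Gamma_n(N/2)}{\pi^{Nk}}\,\frac{(2\pi s)^{Nk}e^{k\eta^2/s}g(1)}{\det(\cA^*\cA+\eta^2)^{1/2}}\,\E[\varphi(W)\mid W^TW=1].
\]
Here $\Gamma_n$ is the multivariate Gamma function. By the duplication formula,
\[
2^{Nk}\Gamma_n(N/2)=2^{k(k+1)}\pi^{k^2}\prod_{j=1}^k(N-2j)! .
\]
Thus $K_N=c'\,2^{k(k+1)}\pi^{k(k-1)/2}\prod_{j}(N-2j)!/(N-j)!$, which has the stated asymptotics.
\end{proof}

We shall need the following estimates for $W$. They are proved in Appendix B.

\begin{lemma}\label{lem:gauss}
We always have $g\le N^C(1+\|\cA\|)^C$. Suppose that $\|\cA\|\le C$, and let $g_0$ be the Gaussian density with the same mean and covariance as $g$. Then
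\[
g\le t^{-C}N^{n(n+1)/4},\qquad|g-g_0|\le t^{-C}h\,N^{n(n+1)/4}.
\]
Moreover, for every quadratic form $\mathsf q(W)$ of norm at most one and every fixed $m\ge1$,
\[
g(1)\,\E\big[\,|\mathsf q-\E\mathsf q|^m\mid W^TW=1\big]\le C_m\,t^{-C}(h/t)^mN^{n(n+1)/4}.
\]
\end{lemma}

\subsection{Two global inequalities}

From now on $A$ is regular, and the $\zeta_j$ are distinct with $|\zeta_j|\le\Lambda$. Both determinants in \eqref{exact} will be compared with
\[
\cN=e^{-k\eta^2/s}\prod_{j=1}^k\det(Y_j^*Y_j+\eta^2).
\]
Put $B^\circ=B-\av B$, $y'=\sqrt N\av B$ and $\fq=\|\cA\|_2^2-\|\cY\|_2^2$. Then
\[
\cA=R\otimes1+B^\circ\otimes J-h\,1\otimes(M-y'J).
\]
The last two terms are orthogonal in the Hilbert--Schmidt sense. Their inner products with $R\otimes1$ involve only $\Tr J$ and $\Tr M$, which do not depend on $\Sigma$ or $T$. So \eqref{triang} gives
\begin{equation}\label{q}
\fq=4\|B^\circ\|_2^2\|S\|_2^2+\|T\|_2^2+\Big(\|Z'\|_2^2-\sum_j|\zeta_j|^2\Big)+\|2iy'S+SZ'-ZS\|_2^2 ,
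\end{equation}
and each of the four terms is non-negative. By \eqref{reg1}, $\|B^\circ\|_2^2\asymp Nb^2$ and $\|B^\circ\|\le Ch\|B^\circ\|_2$. Therefore
\begin{equation}\label{op}
\|\cA-R\otimes1\|\le Ch\|\cA-R\otimes1\|_2,\qquad\|\cA\|\le C(1+h\sqrt{\fq}).
\end{equation}
These two bounds remain true if $(J,M)$ is replaced by any conjugate of $(J_0,\hat\zeta)$.

\begin{lemma}\label{lem:convex}
We have $e^{k\eta^2/s}\det(\cA^*\cA+\eta^2)^{-1/2}=\cN^{-1}e^{-f/2}$, where $f\ge ct^2\min(\fq,N)$. If $\fq\ge N^2$, then $f\ge cN\log\fq$.
\end{lemma}

\begin{proof}
The matrix $Z$ is diagonalizable, so $(J,M)$ is conjugate to $(J_0,\hat\zeta)$. By polar decomposition, $\cA$ is unitarily equivalent to $\cA_1$, where $\cA_r=e^{r\Xi}\cY e^{-r\Xi}$ and $\Xi$ is a Hermitian matrix acting on the second factor. Let $f_r$ and $\fq_r$ be the values of $f$ and $\fq$ for $\cA_r$. Put $H_r=(\cA_r^*\cA_r+\eta^2)^{-1}$ and $\tilde H_r=(\cA_r\cA_r^*+\eta^2)^{-1}$. Then
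\[
f_r'=2\eta^2\Tr\Xi(H_r-\tilde H_r),\qquad\fq_r'=2\Tr\Xi[\cA_r,\cA_r^*].
\]
Both vanish at $r=0$, because $\cY$ is block diagonal with square blocks.

Up to an affine function of $r$, $f_r$ equals $\log\det(\mathcal C^*e^{2r\hat\Xi}\mathcal C)$, with $\mathcal C=\binom{\cY}{\eta}$ and $\hat\Xi=\Xi\oplus\Xi$. Its second derivative is $4\|(1-\mathsf p)\hat\Xi\mathsf p\|_2^2$, where $\mathsf p$ is the orthogonal projection on the range of $e^{r\hat\Xi}\mathcal C$. The columns of $\binom{\cA_r}{\eta}H_r^{1/2}$ and $\binom{\eta}{-\cA_r^*}\tilde H_r^{1/2}$ are orthonormal bases of this range and of its complement. Hence
\[
f_r''=4\eta^2\big\|\tilde H_r^{1/2}[\Xi,\cA_r]H_r^{1/2}\big\|_2^2,\qquad\fq_r''=4\big\|[\Xi,\cA_r]\big\|_2^2 .
\]
Both functions are convex and increasing on $[0,1]$. As long as $\fq_r\le N$, \eqref{op} gives $\|\cA_r\|\le C$ and so $f_r''\ge c\eta^2\fq_r''$. Integrating twice proves the first bound.

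If $\fq\ge N^2$, then \eqref{op} shows that at least $cN$ squared singular values of $\cA$ exceed $c\fq/N$. Thus $f\ge cN\log(c\fq/N)-CN\log(1/\eta)$. This proves the second bound when $\eps$ is small.
\end{proof}

Write $P_{++}$ and $P_{--}$ for the diagonal $k\times k$ blocks of $P$. Let $\mathcal S$ be the set of $P$ satisfying $\|PP^*-\eta^2\|\le h/t$ and, in case (S), also $\|P_{++}\|+\|P_{--}\|\le L^{-1/2}/t$.

\begin{lemma}\label{lem:fischer}
For all $P$ we have $e^{-\|P\|_2^2/2s}|\Pf\cM(P)|\le C\cN$. Moreover,
\[
\E_P|\fP|\le N^C(1+\|\cB\|)^C\cN,\qquad\E_P\big[|\fP|;\,P\notin\mathcal S\big]\le N^C(1+\|\cB\|)^Ce^{-c/t^2}\cN .
\]
\end{lemma}

\begin{proof}
Let $\phi_p(\mu)=-\mu/s+\log\det(Y_p^*Y_p+\mu)$. The difference $Y_j-Y_*$ is a combination of the $B_\alpha$ with coefficients $O(h\Lambda)$. So \eqref{reg2} gives $\phi_p'(\eta^2)=O(\sqrt N\Lambda/t)$, and $\phi_p''\le-cNt^{-3}$ on $[0,2\eta^2]$. Since $\phi_p$ is concave and $t\Lambda^2\le1$,
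\begin{equation}\label{phi}
\phi_p(\mu)\le\phi_p(\eta^2)+C-cN\min\big(|\mu-\eta^2|^2,|\mu-\eta^2|\big),\qquad\mu\ge0 .
\end{equation}

Split $\cM\cM^*$ into $N\times N$ blocks. Its $2n$ diagonal blocks are $Y_pY_p^*+\mu_p$ and $Y_p^T\bar Y_p+\mu_p$, where $\mu_p=(PP^*)_{pp}$. Its off-diagonal blocks include $(PP^*)_{pq}$ for $p\ne q$, and $P_{pq}(Y_p-\bar Y_q)$. We have $|\Pf\cM|^4=\det\cM\cM^*$ and $\|P\|_2^2=\sum_p\mu_p$. So Fischer's inequality and \eqref{phi} give the first claim.

For the other claims we use a quantitative form of Fischer's inequality. Let a positive definite matrix with $2n$ diagonal blocks have block diagonal part $\mathsf D$ and remainder $\mathsf E$. The eigenvalues of $\mathsf D^{-1/2}\mathsf E\mathsf D^{-1/2}$ lie in $(-1,2n)$ and sum to zero. On this interval $\log(1+v)\le v-cv^2$, so
\[
\det(\mathsf D+\mathsf E)\le\det\mathsf D\,\exp\big(-c\|\mathsf E\|_2^2/\|\mathsf D\|^2\big).
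\]
Fischer's inequality and $\operatorname{rank}\cB\le2n^2$ also give
\[
|\fP|^4\le\det(\cM\cM^*+\cB\cB^*)\det(\cB^*\cB)\le N^C(1+\|\cB\|)^C\det(\cM\cM^*+N^{-2}).
\]
Apply the quantitative inequality to the last determinant and use \eqref{phi}. We find that $e^{-\|P\|_2^2/2s}|\fP|$ is at most $N^C(1+\|\cB\|)^C\cN e^{-c\omega(P)}$, where
\[
\omega(P)=N\sum_p\min\big(|\mu_p-\eta^2|^2,|\mu_p-\eta^2|\big)
+\frac{N\sum_{p\ne q}|(PP^*)_{pq}|^2+\sum_{p,q}|P_{pq}|^2\|Y_p-\bar Y_q\|_2^2}{(1+\|P\|)^4}.
\]
In case (S), $\|Y_p-\bar Y_q\|_2\ge2\|B\|_2-2\Lambda\ge c\sqrt L$ when $p,q\le k$ or $p,q>k$. Hence $\omega\ge c/t^2$ outside $\mathcal S$ in both cases. Also $\omega\ge cN\|P\|^2$ for $\|P\|\ge1$. Integration over $P$ completes the proof.
\end{proof}

By \eqref{Qbound}, \eqref{q}, \eqref{op} and Lemma \ref{lem:gauss}, the remaining factors in \eqref{exact} are at most $N^C(1+\fq)^C$. So is the volume of the sublevel sets of $\fq$. Lemmas \ref{lem:convex} and \ref{lem:fischer} therefore show that, \emph{with an error $O(N^Ce^{-c/t})$, we may restrict \eqref{exact} to any domain containing}
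\begin{equation}\label{domain}
\{\fq\le t^{-3},\ P\in\mathcal S\}.
\end{equation}

On this domain we use a Taylor expansion. If $\|\cE\|+\|\cE'\|\le t^{-C}h$, then
\begin{multline}\label{taylor}
\log\det\big((Y_*^*+\cE')(Y_*+\cE)+\eta^2\big)=\log\det(Y_*^*Y_*+\eta^2)+\Phi(\cE)+\Phi'(\cE')\\+\eta^2\Tr\cE H\cE'\tilde H+O(t^{-C}h).
\end{multline}
Here $Y_*$, $H$ and $\tilde H$ are tensored with an identity matrix of bounded size, and
\[
\Phi(\cE)=\Tr HY_*^*\cE-\tfrac12\Tr(HY_*^*\cE)^2,\qquad\Phi'(\cE')=\Tr Y_*H\cE'-\tfrac12\Tr(Y_*H\cE')^2 .
\]
The mixed term comes from the identity $1-Y_*HY_*^*=\eta^2\tilde H$. If $\cE=\sum B_\alpha\otimes m_\alpha$, then $\Phi(\cE)$ depends on the $m_\alpha$ only through the traces $\Tr m_\alpha$ and $\Tr m_\alpha m_{\alpha'}$. The same holds for $\Phi'$. This will make $\Phi$ and $\Phi'$ cancel between the two determinants.

\subsection{Proof of Proposition \ref{prop} in case (W)}

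Write $\fe$ for quantities of size $O(t^{-C}h)$. By \eqref{reg1}, $Q\asymp\|\cA-R\otimes1\|_2^2=\fq+O(\Lambda^2)$. So on \eqref{domain} we have $Q\le Ct^{-3}$ and $\|\cA-R\otimes1\|=\fe$. We evaluate the four factors of \eqref{exact} in turn.

\emph{The determinant of $\cA$.} Apply \eqref{taylor} with $\cE=bA_2\otimes J-h\,1\otimes M$ and $\cE'=\cE^*$. Put $\Phi_*=\Phi(\cE)+\Phi'(\cE')$. By \eqref{reg2},
\begin{equation}\label{W1}
\det(\cA^*\cA+\eta^2)^{-1/2}=\det(R^TR+\eta^2)^{-k}\exp\big(-\tfrac12\Phi_*-\tfrac12Q+O(tQ)+\fe\big).
\end{equation}

\emph{The density $g(1)$.} If $\cA$ is replaced by $R\otimes1$, the columns of $W$ are independent with covariance $sH$. Then $W^TW$ has mean $t\av H=1$. Its entries on and above the diagonal are uncorrelated, with variance $2t^2\gamma/N$ on the diagonal and $t^2\gamma/N$ off it. The perturbation $\cE$ changes the covariance by a relative error $\fe$. By the third relation in \eqref{reg2}, it changes the mean by $O(h\sqrt Q)$. Since $t^2\gamma\asymp1/t$, Lemma \ref{lem:gauss} gives
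\begin{equation}\label{W2}
g(1)=2^{-k}(2\pi t^2\gamma/N)^{-k(2k+1)/2}\big(e^{O(tQ)}+\fe\big).
\end{equation}

\emph{The Pfaffian of $\cM$.} Write $P=(PP^*)^{1/2}\Pi$. The unitary factor $\Pi$ has the law $d\Pi$. It is independent of the doubly degenerate eigenvalues $\mu_1,\dots,\mu_k$ of $PP^*$. These have the Laguerre density \cite{For}
\[
s^{-k(2k-1)}\prod_{j=1}^k\frac2{(2j)!\,(2j-2)!}\;\Delta(\mu)^4e^{-\sum_j\mu_j/s}.
\]
Put $\hat\mu_j=\sqrt{N\gamma}\,(\mu_j-\eta^2)$ and write $\cY=R\otimes1+\cE_1$, where $\cE_1=bA_2\otimes J_0-h\,1\otimes\hat\zeta$.

If $\cE_1$ is replaced by zero, then $\Pf\cM=\prod_j\det(R^TR+\mu_j)$. The term of $\log\Pf\cM$ which is linear in $\cE_1$ equals $\Tr R^T(RR^T+PP^*)^{-1}\cE_1$. By \eqref{reg2}, replacing $PP^*$ by $\eta^2$ changes this term by $O(t^{1/2}\Lambda|\hat\mu|)+\fe$. In the higher terms we may replace $P$ by $\eta\Pi$, with error $\fe$. Now
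\[
\det\cM(\eta\Pi)=\det(\Pi\cY^T\Pi^*\cY+\eta^2),
\]
so \eqref{taylor} applies with $\cE_1$ and $\cE_1'=\Pi\cE_1^T\Pi^*$.

The pairs $(J,M)$ and $(J_0,\hat\zeta)$ have the same traces of order one and two, and these traces are real. Hence $\Phi(\cE_1)+\Phi'(\cE_1')=\Phi_*$. We obtain
\begin{multline}\label{W3}
e^{-\sum\mu_j/s}\Pf\cM=e^{-k\eta^2/s}\det(R^TR+\eta^2)^k\exp\Big(\tfrac12\Phi_*-\tfrac12|\hat\mu|^2\\
+\tfrac12\Tr(\Pi\hat\zeta\Pi^*\hat\zeta+\theta\Pi J_0\Pi^*J_0)+O(t\Lambda^2+t^{1/2}\Lambda|\hat\mu|)+\fe\Big).
\end{multline}
Mehta's integral is $\int\Delta(\hat\mu)^4e^{-|\hat\mu|^2/2}d\hat\mu=(2\pi)^{k/2}\prod_{j=1}^k\frac{(2j)!}2$. Thus the integration over $\mu$ contributes, to leading order,
\begin{equation}\label{W4}
(t^2\gamma/N)^{-k(2k-1)/2}\,(2\pi)^{k/2}\Big/\prod_{j=0}^{k-1}(2j)! .
\end{equation}

\emph{The border.} We have $\fP/\Pf\cM=\pm\Pf(\cB^T\cM^{-1}\cB)$, with a sign independent of all variables, and
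\[
\cM^{-1}=\begin{pmatrix}\eta\tilde H\otimes\Pi^*&-RH\otimes1\\HR^T\otimes1&\eta H\otimes\Pi\end{pmatrix}+\fe .
\]
Divide the last $k$ columns of each $D_p$ by $h$, which extracts the factor $h^{2k^2}$. Then $D_p$ becomes $(O,\kappa_1^{-1/2}A_2O)E_p$. By Lemma \ref{lem:gauss}, each quadratic form in $O$ may be replaced by its Gaussian mean, with error $\fe$. By \eqref{reg2} these means are
\begin{gather*}
O^THO\to t\gamma,\qquad(B_\alpha O)^TRHO\to O(1),\\
(B_\alpha O)^T\tilde HB_{\alpha'}O\to t\eta^{-2}\big(\kappa_\alpha\delta_{\alpha\alpha'}+O(t)\big).
\end{gather*}
So the two diagonal blocks of $\cB^T\cM^{-1}\cB$ are, to leading order, $-(t/\eta)[\bar\Pi_{pq}E_p^TE_q]$ and $\eta t\gamma\,\Pi\otimes1_n$. The product of the two scalar factors is $t^2\gamma\asymp1/t$. The off-diagonal blocks are therefore of relative size $t^{1/2}$. Hence, inside the conditional expectation,
\begin{equation}\label{W5}
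\fP/\Pf\cM=h^{2k^2}(t^2\gamma)^{2k^2}\big(\mathcal P+O(t^{1/2}(\Lambda+Q)^C)\big).
\end{equation}
To check the sign, take $P=\eta\Pi_0$. Then $\fP$ splits into $k$ determinants of the form $\det\left(\begin{smallmatrix}\eta e&\mathsf Y\\-\mathsf Y^*&\eta e\end{smallmatrix}\right)$ with $e=\diag(1_N,0)$, and these are non-negative. Likewise $\Pf\cM>0$, and $\mathcal P>0$ at $\Pi_0$.

\emph{Conclusion.} Multiply \eqref{W1}--\eqref{W5}. The factors $e^{k\eta^2/s}$, $\det(R^TR+\eta^2)$ and $e^{\Phi_*/2}$ cancel, and so do all powers of $N$ and of $t^2\gamma$. The constant which remains is
\[
2^{k^2}\pi^{-k}\cdot2^{-k}(2\pi)^{-k(2k+1)/2}\cdot(2\pi)^{k/2}\Big/\prod_{j=0}^{k-1}(2j)!=c_k .
\]
Since $Q_0\le C\Lambda^2$, the error in the integrand is at most
\[
Ct^{1/2}(\Lambda+Q+|\hat\mu|)^C\det(1+S^*S)^{C}e^{-(Q-Q_0)/4-|\hat\mu|^2/4}.
\]
By \eqref{Qbound} and $\theta\ge c/\Lambda$, its integral is $O(t^{1/2}\Lambda^C)$. The same estimate shows that the part of \eqref{main} with $\fq>t^{-3}$ is negligible. This proves case (W).\qed

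\subsection{Proof of Proposition \ref{prop} in case (S)}

Now write $\fe$ for quantities of size $O(t^{-C}L^{-1/2})$, and note that $h\le CL^{-1/2}$. We show that the integral factorizes. One factor involves the variables which couple $Y$ to $\bar Y$, and it does not depend on $\zeta$. The other factor is the complex Ginibre integral.

\emph{Coordinates.} By \eqref{reg1}, $L\asymp\|B^\circ\|_2^2+y'^2$ and $\|B\|\le Ch\sqrt L$. If $\fq\le t^{-3}$, then \eqref{q} gives $\|Z\|+\|Z'\|\le Ct^{-3/2}$. It also gives $L\|S\|_2^2\le Ct^{-3}$: use the first term of \eqref{q} if $\|B^\circ\|_2\ge|y'|$, and the last term otherwise.

Near $\mathcal S$ we write
\[
P=U_0\,e^{\mathsf w}\begin{pmatrix}r&\eta+\sigma\\-(\eta+\sigma)^T&\bar r\end{pmatrix}e^{\mathsf w^T}U_0^T,\qquad
U_0=\begin{pmatrix}U&0\\0&1\end{pmatrix},\quad\mathsf w=\begin{pmatrix}0&w\\-w^*&0\end{pmatrix}.
\]
Here $U\in U(k)$, $\sigma$ is Hermitian, and $r,w$ are complex antisymmetric. To first order at $U=1$ we have $P_{++}=r-2\eta w$ and $P_{--}=\bar r+2\eta\bar w$. So these are tubular coordinates around the compact manifold $\{\eta U_0\Pi_0U_0^T\}$.

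The middle matrix is $(\eta+\varpi)\Pi_0$, with the Hermitian matrix $\varpi=\left(\begin{smallmatrix}\sigma&-r\\\bar r&\sigma^T\end{smallmatrix}\right)$. Thus $PP^*$ is unitarily equivalent to $(\eta+\varpi)^2$, and
\[
\|P\|_2^2=2\Tr(\eta+\sigma)^2+2\|r\|_2^2 .
\]
Consequently \eqref{domain} is contained in the product domain
\begin{equation}\label{box}
\|\Sigma\|,\|w\|\le t^{-3}L^{-1/2},\qquad\|r\|,\|\sigma\|\le t^{-3}h,\qquad\|T\|\le t^{-3},\qquad U\in U(k),
\end{equation}
over which we now integrate. On it, the Jacobian of the coordinates and $\det(1-\Sigma\bar\Sigma)$ are constant up to a relative error $\fe$. We call $(\Sigma,w,r)$ the \emph{massive} variables and $(\zeta,T,\sigma,U)$ the \emph{soft} variables. The \emph{base point} is $\Sigma=w=r=\zeta=T=\sigma=0$.

\emph{Factorization of the determinants.} For $U'\in U(n)$, the Pfaffian of $\cM$ is invariant under $(P,\cY)\mapsto(U'PU'^T,U'\cY U'^*)$. Use this to move $U_0e^{\mathsf w}$ from $P$ onto $\cY$. Then each of $\cA$ and $\cM$ equals its value at the base point plus a sum $\cE_{\rm m}+\cE_{\rm s}+\cE_\times$ of the following terms.
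\begin{itemize}
\item $\cE_{\rm m}$ is massive. For $\cA$ it is $B\otimes(J-J_0)$. For $\cM$ it consists of $r$ and $B\otimes(e^{-\mathsf w}J_0e^{\mathsf w}-J_0)$.
\item $\cE_{\rm s}$ is soft. For $\cA$ it is $-h\diag(Z,\bar Z)$. For $\cM$ it consists of $\sigma$ and $-hU_0^*\hat\zeta U_0$.
\item $\cE_\times$ consists of $-h\,1\otimes\mathsf d$. For $\cA$, $\mathsf d=M-\diag(Z,\bar Z)$. For $\cM$, $\mathsf d=e^{-\mathsf w}U_0^*\hat\zeta U_0e^{\mathsf w}-U_0^*\hat\zeta U_0$.
\end{itemize}
We have $\|\cE_{\rm m}\|+\|\cE_{\rm s}\|\le t^{-C}h$ and $\|\cE_\times\|=h\fe$. Expand $\log\det(\cA^*\cA+\eta^2)$ and $\log\Pf\cM$ to second order. The remainder is $\fe$, and so are all second order terms containing $\cE_\times$. Two kinds of terms which mix massive and soft variables are left.

The first kind is bilinear in $\cE_{\rm m}$ and $\cE_{\rm s}$. Consider the involution given by conjugation with $J_0$ for $\cA$, and by $U'=J_0$ for $\cM$. It fixes the base point and $\cE_{\rm s}$. It reverses the sign of $\cE_{\rm m}$, up to an error $h\fe$. A trace with exactly one odd factor vanishes, so these terms are $\fe$.

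The second kind is linear in $\cE_\times$. Up to complex conjugation, such a term equals
\[
-Nh\big(\av{HY^*}\Tr\mathsf d_{++}+\overline{\av{HY^*}}\Tr\mathsf d_{--}\big).
\]
Here $\Tr\mathsf d=0$, and the diagonal blocks $\mathsf d_{\pm\pm}$ are $O(t^{-C}/L)$. Also $|\im\av{HY^*}|\le t^{-C}\|B\|\le t^{-C}h\sqrt L$, because $\av{HY^*}$ becomes real when $B$ is replaced by zero. So these terms are $\fe$ as well.

Up to a factor $1+\fe$, each of the two determinants is therefore a function of the massive variables times a function of the soft ones. We take the latter to be its value at $\Sigma=w=r=0$.

\emph{The density $g(1)$.} At the base point $W\Omega=(\mathsf U,\bar{\mathsf U})$, where $\mathsf U$ has independent circular complex Gaussian columns of covariance $sH$. The matrix $W^TW$ splits into an even part $\mathsf U^*\mathsf U$ of mean $1$ and an odd part $\mathsf U^T\mathsf U$ of mean $0$. These parts are uncorrelated. The even entries have variances of order $t^2\gamma/N$. The odd entries have variances of order $s^2\Tr H\bar H$, which lies between $ct^2/N$ and $t^{-C}/N$.

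On \eqref{box} the covariance changes by a relative error $\fe$. Up to $h\fe$, the mean of the odd part depends only on $\Sigma$. Up to the same error, the mean of the even part is shifted by a linear function of $Z$, which is $O(h\|Z\|)$ by \eqref{reg2}. By Lemma \ref{lem:gauss}, $g(1)$ is a function of $\Sigma$ times a soft factor $e^{O(t\|Z\|^2)}$, up to an error $N^{n(n+1)/4}\fe$.

\emph{The border.} Divide the last $k$ columns of each $D_p$ by $h\sqrt L$. Up to an error $\fe$, the resulting $\cB$ and $\cM^{-1}$ then take their values at the base point, with $P=\eta U_0\Pi_0U_0^T$. There $Y_p$ and $D_p$ depend only on whether $p\le k$. Hence $U_0$ can be removed by a change of basis of determinant one. What is left is a polynomial in boundedly many quadratic forms in $O$, each of norm at most $t^{-C}$. By Lemma \ref{lem:gauss} we may therefore replace $\fP/\Pf\cM$ by $(h^2L)^{k^2}(\mathfrak b+\fe)$, where $\mathfrak b=O(t^{-C})$ is a constant.

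\emph{Accumulation of errors.} By Lemmas \ref{lem:convex} and \ref{lem:fischer}, the product of the two determinants with their exponential weights is bounded by a constant. The other factors of \eqref{exact} are the prefactor, $g(1)$, the normalization of $\E_P$, the volume of \eqref{box}, and the border. Up to $t^{-C}$ they are bounded, in this order, by the factors of
\[
h^{2k^2}\cdot N^{k(2k+1)/2}\cdot N^{k(2k-1)}\cdot\big(L^{-k^2}h^{2k^2-k}\big)\cdot(h^2L)^{k^2}=1 .
\]
So all the errors above contribute $\fe$ to $\rho_k^A$. The integral over the massive variables is a constant independent of $\zeta$.

\emph{The soft integral.} At $\Sigma=w=r=0$, writing $\zeta$ for $\diag(\zeta)$,
\begin{gather*}
\det(\cA^*\cA+\eta^2)^{1/2}=\det\big((Y-hZ)^*(Y-hZ)+\eta^2\big),\\
\Pf\cM=\det\begin{pmatrix}\eta+\sigma&Y-hU^*\zeta U\\-(Y^*-h\bar\zeta)&\eta+\sigma\end{pmatrix}.
\end{gather*}
Apply \eqref{taylor} to both, and treat $\sigma$ as $\mu$ was treated in \eqref{W3}. The terms $\Phi$ and $\Phi'$ cancel again, because $\Tr Z^m=\Tr(U^*\zeta U)^m$. With $\hat\sigma=2\eta\sqrt{N\gamma}\,\sigma$, the soft integrand is a constant times
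\[
\exp\Big(-\|Z\|_2^2+\Tr U^*\zeta U\bar\zeta-\tfrac12\|\hat\sigma\|_2^2+O\big(t\|Z\|^2+t^{1/2}\Lambda\|\hat\sigma\|\big)+\fe\Big).
\]
Its integral over $T$ and $\hat\sigma$ is Gaussian to leading order. The Harish-Chandra--Itzykson--Zuber formula gives
\[
|\Delta(\zeta)|^2\int e^{\Tr U^*\zeta U\bar\zeta}\,dU=\prod_{j=0}^{k-1}j!\;\det[e^{\zeta_j\bar\zeta_l}].
\]
Thus $|\Delta(\zeta)|^2$ times the soft integral is a constant multiple of $\rho_k^{\rm GinUE}(\zeta)+O(t^{1/2}\Lambda^C)$. This proves case (S).\qed

\section{Proofs for general i.i.d.\ matrices}

It suffices to prove Theorem \ref{thm} for $F=f_1\otimes\dots\otimes f_k$ with $f_j\in C_c^\infty(\C)$. Indeed, the measures are positive, and linear combinations of such products approximate every test function uniformly, with supports in a fixed compact set. We fix such an $F$. The next lemma is proved in Appendix A.

\begin{lemma}\label{lem:compare}
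The following hold uniformly in $|z_0|\le1-\varrho/2$.
\begin{enumerate}
\item[(a)] Let $X$ satisfy \eqref{model}. For $f\in C_c^\infty(\C)$, $1\le\Lambda\le N^{1/4}$ and every $p$,
\[
\Big\|\sum_if\big(\sqrt N(\lambda_i-z_0)/\Lambda\big)-\frac{\Lambda^2}\pi\int f\Big\|_{L^p}\le N^{o(1)}.
\]
\item[(b)] Let $X$ and $X'$ satisfy \eqref{model}, possibly with different $b$, and let $h\chi$ and $h\chi'$ be their entries. Suppose that, for some fixed $\eps'>0$,
\[
|\E\chi^p\bar\chi^q-\E\chi'^p\bar\chi'^q|\le CN^{(p+q)/2-2-\eps'},\qquad2\le p+q\le4 .
\]
Then $|\cR_{k,N}(F)-\cR'_{k,N}(F)|\le CN^{-c}$.
\end{enumerate}
\end{lemma}

We use (b) in two ways. First, changing $b$ within a range $Nb^2\le CN^{-\eps''}$ changes the second moments by $O(N^{-1-\eps''})$, and the third and fourth by $O(N^{-1/2-\eps''/2})$. Hence, for every fixed $\eps''>0$,
\begin{equation}\label{raise}
\cR_{k,N}(F)\text{ varies by }O(N^{-c})\text{ as $b$ ranges over }0\le Nb^2\le CN^{-\eps''}.
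\end{equation}

Second, we can insert a Gaussian component. Let $t_0=N^{-\eps}$ and let $\xi_G,\xi_G'$ be standard Gaussian variables. Let $\vartheta$ be a Bernoulli variable of mean $(1-t_0)^3$, with all these variables independent of each other and of $\chi$. Put
\[
\chi'=(1-t_0)^{-1}\vartheta\chi+\sqrt{t_0}\,(a\xi_G+ib\xi_G').
\]
The moments of $\chi'$ and $\chi$ agree up to order three, and those of order four differ by $O(t_0)$. The matrix $X'$ has the form $A_1+ibA_2+\sqrt sG$ of Section 3, with $t=a^2t_0$. The entries of $A_1$ and $A_2$ are uncorrelated, with variances $(a^2-t)/N$ and $1/N$. Given $A_1$, the matrix $A_2$ has a density.

\begin{lemma}\label{lem:regular}
In both cases (W) and (S), this matrix $A$ is regular with probability $1-O(N^{-D})$ for every $D$.
\end{lemma}

This is also proved in Appendix A. For real $u$ put $F_u(\zeta)=F(\zeta_1-iu,\dots,\zeta_k-iu)$ and $I(\theta,u)=\int F_u\,\rho_k^\theta$.

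\begin{proposition}\label{prop:two}
Let $X$ satisfy \eqref{model}. There is $\nu\in(0,1/4)$, depending on $k$, such that the following hold.
\begin{enumerate}
\item[(a)] If $z_0=x$ is real, $N^{-\nu}\le Nb^2\le N^\nu$ and $|u|\le N^\nu$, then
\[
\cR_{k,N}(F_u)=I\big(Nb^2(1-x^2),u\big)+O(N^{-c}).
\]
\item[(b)] If $L\ge N^\ell$ for some fixed $\ell>0$, then $\cR_{k,N}(F)\to\int F\rho_k^{\rm GinUE}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:compare}(b), applied at the point $z_0+ihu$ in case (a), we may replace $X$ by $X'$. The sum in \eqref{corr} is $O(N^k)$, so events of probability $O(N^{-D})$ can be discarded. Part (a) then follows from Lemmas \ref{lem:exact} and \ref{lem:regular} and case (W) of Proposition \ref{prop}.

For (b), choose the parameters $\eps$ and $\Lambda$ of Section 3 according to $\ell$. By \eqref{raise} we may assume that $Nb^2\ge\Lambda^{-1}$. It remains to show that the constant $\mathfrak m$ in case (S) is $1+o(1)$.

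Take $f\in C_c^\infty(\C)$, supported in the unit disc, with $f\ge0$ and $\int f=\pi$. By Lemma \ref{lem:compare}(a) and Markov's inequality, for all $A$ outside an event of probability $O(N^{-D})$,
\[
\int\prod_jf(\zeta_j/\Lambda)\,\rho_k^A(\zeta)\,d^{2k}\zeta=\Lambda^{2k}(1+o(1)).
\]
The same asymptotics holds for $\rho_k^{\rm GinUE}$, by \eqref{gin}. Comparing the two through Proposition \ref{prop} gives $\mathfrak m=1+o(1)$, uniformly in these $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Part (i) follows from Proposition \ref{prop:two}(a) and the continuity of \eqref{main} in $\theta$. For the other parts we need the limits of $I(\theta,u)$. We obtain them by applying Proposition \ref{prop:two} to Gaussian matrices of a suitably chosen size.

\emph{Small $\theta$.} Let $\theta'\le(2+u^2)^{-1}$ and $\theta'^2\le\theta\le\theta'$. Take Gaussian matrices of size $N=\lceil\theta^{-1/\nu}\rceil$, with $z_0=0$ and $Nb^2\in\{\theta,\theta'\}$. Proposition \ref{prop:two}(a) and \eqref{raise} give $|I(\theta,u)-I(\theta',u)|\le C\theta'^c$. Summing along the sequence $\theta',\theta'^2,\theta'^4,\dots$ yields
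\begin{equation}\label{chain}
|I(\theta,u)-I(\theta',u)|\le C\theta'^c,\qquad0<\theta\le\theta'\le(2+u^2)^{-1}.
\end{equation}
In particular $I(\theta,0)$ has a limit as $\theta\to0$. By the same two facts, $I(N^{-\nu},0)$ differs by $o(1)$ from $\cR_{k,N}(F)$ for the real Ginibre ensemble. So this limit is $\cR_k^{\rm GinOE}(F)$.

Under the hypothesis of (ii), \eqref{raise} allows us to assume $Nb^2\ge N^{-\nu}$. Proposition \ref{prop:two}(a) then proves (ii).

\emph{Large $\theta+u^2$.} We claim that
\begin{equation}\label{large}
I(\theta,u)\to\int F\rho_k^{\rm GinUE}\qquad\text{as }\theta+u^2\to\infty .
\end{equation}
By \eqref{chain} we may assume $\theta\ge(2+u^2)^{-1}$. Take a Gaussian matrix of size $N=\lceil(2+\theta+u^2)^{1/\nu}\rceil$ with $Nb^2=\theta$. Proposition \ref{prop:two}(a) at $z_0=0$ gives $\cR_{k,N}(F_u)=I(\theta,u)+o(1)$. The left side is also $\cR_{k,N}(F)$ at the point $z_0=ihu$, where $L=\theta+u^2\ge N^{\nu/2}$. So Proposition \ref{prop:two}(b) proves \eqref{large}.

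Finally, suppose $L\to\infty$. Along the $N$ with $L\ge N^\nu$ we use Proposition \ref{prop:two}(b). Along the others we may assume $Nb^2\ge N^{-\nu}$, by \eqref{raise}. Proposition \ref{prop:two}(a) at the real point $x$, with $u=\sqrt Ny$, and \eqref{large} then give the same limit. This proves (iii). The last assertion of the theorem was proved along the way.
\end{proof}

\section{Appendices}

\subsection{Appendix A: Proofs of Lemmas \ref{lem:compare} and \ref{lem:regular}}

We write $\mathsf X\prec\mathsf Y$ if $\mathbb P(|\mathsf X|>N^\delta\mathsf Y)\le N^{-D}$ for all fixed $\delta,D>0$ and large $N$, uniformly in the parameters. Put
\[
H_z(\eta)=\big((X-z)^*(X-z)+\eta^2\big)^{-1},\qquad\cL_\eta(z)=\log\det\big((X-z)^*(X-z)+\eta^2\big).
\]
Let $m=m(z,\eta)>0$ solve $m=(m+\eta)/((m+\eta)^2+|z|^2)$, and define
\[
\Psi(z,\eta)=\log\big((m+\eta)^2+|z|^2\big)-m^2 .
\]
Then $\partial_\eta\Psi=2m$. For $|z|<1$ the implicit function theorem shows that $m$ and $\Psi$ extend analytically across $\eta=0$, with $m(z,0)=\sqrt{1-|z|^2}$ and $\Psi(z,0)=|z|^2-1$.

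We quote two results.

\medskip\noindent\textbf{Local law} \cite[Theorem 5.2]{AEK}. \emph{Let $X$ have independent centred entries of variance $1/N$, with all moments of $\sqrt NX_{ij}$ bounded. Let $|z|\le1-c$ and fix $\delta>0$. For $N^{-1+\delta}\le\eta\le1$, the entries of the resolvent at $i\eta$ of $\left(\begin{smallmatrix}0&X-z\\(X-z)^*&0\end{smallmatrix}\right)$ differ from bounded deterministic quantities by $O_\prec((N\eta)^{-1/2})$, and $\eta\av{H_z(\eta)}-m\prec(N\eta)^{-1}$. For $\eta\ge1$ the last difference is $\prec(N\eta^2)^{-1}$.}

This result needs neither a density nor a condition on $\E X_{ij}^2$.

\medskip\noindent\textbf{Least singular value} \cite[Theorem 2.5]{TV08}. \emph{Suppose that $\E|\chi|^2\le\kappa$ and
\[
\E\big[(\operatorname{Re}(v\chi-v'))^2;\,|\chi|\le\kappa\big]\ge\kappa^{-1}(\operatorname{Re}v)^2\qquad\text{for all }v,v'\in\C .
\]
Let $X$ have i.i.d.\ entries $h\chi$, and let $|z|\le1$. For every $D$ there are $D',C$, depending only on $D$ and $\kappa$, such that $\mathbb P(\|(X-z)^{-1}\|\ge N^{D'})\le CN^{-D}$.}

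\medskip
The hypothesis holds uniformly for \eqref{model}. Indeed $a^2\ge1/2$, and the fourth moment of any affine function of $(\xi,\xi')$ is at most a constant times the square of its second moment.

The local law shows that $X-z$ has $O_\prec(N^\delta)$ singular values below $N^{-1+\delta}$. Integrating the local law in $\eta$, we therefore get
\begin{equation}\label{logdet}
\cL_\eta(z)-N\Psi(z,\eta)\prec1,\qquad0\le\eta\le1 .
\end{equation}
The least singular value bound is needed here only for $\eta<N^{-2}$.

\begin{proof}[Proof of Lemma \ref{lem:compare}]
Let $\nabla^2$ be the Laplacian and put
\[
X_\eta(f)=\frac1{4\pi}\int\nabla^2f(\zeta)\,\cL_\eta(z_0+h\zeta)\,d^2\zeta .
\]
Then $X_0(f)=\sum_if(\sqrt N(\lambda_i-z_0))$. The function $\cL_0$ is a sum of $N$ logarithms, so all moments of its local $L^p$ norms are polynomially bounded. Hence \eqref{logdet} may be integrated in $\zeta$ and used inside expectations. This proves (a).

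\emph{Small singular values.} Let $\sigma_{\min}$ be the least singular value of $X-z$. We claim that, for fixed $\omega\in(0,1/4)$,
\begin{equation}\label{small}
\mathbb P(\sigma_{\min}\le N^{-1-\omega})\le N^{-\omega+o(1)} .
\end{equation}
We use the column distance argument of \cite{RV}. By Cauchy--Schwarz and the local law, with probability $1-O(N^{-D})$ every unit vector $v$ satisfies
\begin{equation}\label{deloc}
|v_i|^2\le H_z(\eta)_{ii}\big(\|(X-z)v\|^2+\eta^2\big)\le C\eta^{-1}\big(\|(X-z)v\|^2+\eta^2\big)
\end{equation}
for $\eta\in\{N^{-1+\delta},h\}$. The same holds with $(X-z)^*$ in place of $X-z$.

Suppose $\|(X-z)v\|\le N^{-1-\omega}$. By \eqref{deloc}, at least $cN^{1-\delta}$ indices $j$ have $|v_j|\ge h/2$. Let $\mathsf n_j$ be a unit vector orthogonal to all columns of $X-z$ except the $j$th, chosen as a function of those columns. For each such $j$,
\[
\|(X-z)^*\mathsf n_j\|=|\mathsf n_j^*(X-z)e_j|\le2hN^{-\omega}.
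\]
Then \eqref{deloc} with $\eta=h$ gives $\|\mathsf n_j\|_\infty\le CN^{-1/4}$.

Condition on $\mathsf n_j$ with this property. The real or the imaginary part of $\sqrt N\,\mathsf n_j^*Xe_j$ has variance at least $1/2$. By the Berry--Esseen theorem, the last display then has probability $O(N^{-\omega}+N^{-1/4})$. Markov's inequality for the number of such indices $j$ proves \eqref{small}.

\emph{Regularization.} Put $\eta_0=N^{-1-2\omega}$. By \eqref{logdet}, $0\le\cL_{\eta_0}-\cL_0\prec1$. If $\sigma_{\min}>N^{-1-\omega}$, then
\[
\cL_{\eta_0}-\cL_0\le\eta_0^2\Tr H_z(0)\le2\eta_0^2N^{2\omega}\Tr H_z(N^{-1})\prec N^{-2\omega}.
\]
Together with \eqref{small}, this gives $\|X_0(f)-X_{\eta_0}(f)\|_{L^p}\le N^{-\omega/p+o(1)}$.

By inclusion--exclusion, the sum in \eqref{corr} is a polynomial in linear statistics $X_0(f)$. By (a), it is therefore enough to compare the expectations of products $\mathcal O=\prod_jX_{\eta_0}(f_j)$.

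\emph{Comparison.} We use Bernoulli interpolation, as in \cite{KY}. Let $X^r$ have i.i.d.\ entries distributed as $h\chi$ with probability $r$ and as $h\chi'$ otherwise. The local law holds for $X^r$, uniformly in $r$.

Let $\mathsf G(\eta)$ be the maximum of $1$ and the moduli of the resolvent entries at $i\eta$. The Ward identity gives $|\mathsf G'|\le\mathsf G/\eta$, so $\mathsf G(\eta_0)\prec N^{2\omega}$. By a resolvent expansion, this bound persists when one entry of $X^r$ is replaced by any number of modulus at most $hN^\omega$.

A derivative of $\cL_{\eta_0}$ in one entry is a bounded sum of products of resolvent entries. Also $X^r_{\eta_0}(f)\prec1$ by \eqref{logdet}. So $\mathcal O$ and its first five derivatives in one entry are $\prec N^{C\omega}$. They are also deterministically bounded by a power of $N$.

The derivative of $\E\,\mathcal O(X^r)$ in $r$ is a sum of $N^2$ terms. Each is the difference between the expectations with one entry set to $h\chi$ and to $h\chi'$. Expand both to fourth order around the value zero of this entry. The moment assumption bounds the sum by $N^{C\omega}(N^{-\eps'}+h)$. Choosing $\omega$ small proves (b).
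\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:regular}]
The bounds \eqref{reg1} are standard for matrices whose independent entries have all moments bounded. For \eqref{reg2}, consider
\[
\psi(w,z,\eta)=\big\langle\log\big((A_1+wA_2-z)^*(A_1+wA_2-z)+\eta^2\big)\big\rangle .
\]
We need it near $(w,z)=(0,x)$ in case (W) and near $(ib,z_0)$ in case (S).

For each $w\in\C$, the matrix $A_1+wA_2$ has i.i.d.\ entries of variance $v/N$, where $v=a^2-t+|w|^2$. At the two points above $v=1+O(t)$. By \eqref{logdet},
\[
\psi=\log v+\Psi(z/\sqrt v,\eta/\sqrt v)+O_\prec(N^{-1}).
\]
By Lipschitz continuity this holds simultaneously for all $\eta\asymp t$. The third derivatives of $\psi$ are $O(t^{-3})$. Taking finite differences with step $N^{-1/4}$, we may therefore differentiate the approximation twice, with error $O(N^{-1/5})$.

Now $\av H=\partial_\eta\psi/2\eta=(\sqrt{1-|z_0|^2}+O(t))/\eta$. This gives a solution $\eta\asymp t$ of $t\av H=1$. Next, $\gamma=-\partial_\eta\av H/2\eta\asymp t^{-3}$. Up to sign, the quantities $\av{H^2Y_*^*B_\alpha}$ are $\partial_z\av H$ and $\partial_w\av H$, so they are $O(t^{-1})$.

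Finally, by the expansion \eqref{taylor}, the quantities $\eta^2\av{B_\alpha HB_{\alpha'}^T\tilde H}$ are, up to the sign of the off-diagonal terms, the mixed holomorphic and antiholomorphic second derivatives of $\psi$ in $(z,w)$. Up to $O(t)$, they equal those of $\log v+|z|^2/v-1$. The derivative $\partial_z\partial_{\bar z}$ of this function is $1/v$. At $w=0$ and $z=x$, its derivative $\partial_w\partial_{\bar w}$ is $1/v-x^2/v^2$, and $\partial_w\partial_{\bar z}$ vanishes. This proves \eqref{reg2}.
\end{proof}

\subsection{Appendix B: Proof of Lemma \ref{lem:gauss}}

Let $\mathsf H=(\cA^*\cA+\eta^2)^{-1}$. For a real symmetric $n\times n$ matrix $\Theta$,
\[
\E\,e^{i\Tr\Theta W^TW}=\prod_l(1-2i\tau_l)^{-1/2},
\]
where the $\tau_l$ are the eigenvalues of $s\,\mathsf H^{1/2}(1\otimes\Theta)\mathsf H^{1/2}$. All of them satisfy $|\tau_l|\le s\|\Theta\|/\eta^2$. By the min--max principle, at least $N$ of them satisfy $|\tau_l|\ge s\|\Theta\|/(\|\cA\|^2+\eta^2)$. So the characteristic function has modulus at most
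\[
\Big(1+\frac{4s^2\|\Theta\|^2}{(\|\cA\|^2+\eta^2)^2}\Big)^{-N/4}.
\]
Fourier inversion gives both upper bounds on $g$.

Now let $\|\cA\|\le C$. For $\|\Theta\|\le t^{-2}\sqrt N$ we have $\sum_l|\tau_l|^3\le t^{-C}h$. There the characteristic functions of $g$ and $g_0$ differ by $O(t^{-C}h)$. Outside this ball both have integrals $O(N^Ce^{-c/t^2})$. This proves the bound on $g-g_0$.

For the last claim, tilt the law of $W$ by $e^{\beta\mathsf q}$ with $\beta=\pm t\sqrt N$. Then $\E e^{\beta(\mathsf q-\E\mathsf q)}\le\exp(C\beta^2s^2Nt^{-4})\le C$. The tilted law is centred Gaussian, with covariance within a factor of two of the original one. So the tilted density $g_\beta$ of $W^TW$ obeys the same upper bound as $g$, and
\[
g(1)\,\E\big[e^{\beta(\mathsf q-\E\mathsf q)}\mid W^TW=1\big]=g_\beta(1)\,\E e^{\beta(\mathsf q-\E\mathsf q)}\le t^{-C}N^{n(n+1)/4}.
\]
Using both signs of $\beta$ gives the moment bound.\qed

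\end{document}
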